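\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\noindent{\bf Proof\ }}{\hspace*{\fill}\rule{2.5mm}{2.5mm}\medskip}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}
\title{On the eddy-damped closure for three-dimensional turbulence:\\ anomalous dissipation and the Kolmogorov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The eddy-damped quasi-normal Markovian (EDQNM) closure of the Navier--Stokes equations has been a standard model of isotropic turbulence since the work of Orszag. Its two basic predictions, a dissipation that survives the inviscid limit and the $k^{-5/3}$ spectrum, have rested on scaling arguments and computations. We treat the closure as a three-wave kinetic equation with nonlinear resonance broadening and prove both. Unforced solutions lose their energy at a rate that is uniform in the viscosity, and forced steady states obey pointwise upper and lower bounds of Kolmogorov type throughout the inertial range.
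\end{abstract}

\section{Introduction}
Kolmogorov's theory \cite{K41} of three-dimensional turbulence contains two central statements. The rate $\eps$ of energy dissipation stays positive as the viscosity $\nu$ tends to zero, and the energy spectrum is of size $\eps^{2/3}k^{-5/3}$ between the forcing wavenumber and $k_\eta=(\eps/\nu^3)^{1/4}$. We refer to \cite{Drivas} for rigorous results on the Navier--Stokes equations themselves. Much of the quantitative theory is based on closures of the moment hierarchy. One of the most widely used is the EDQNM closure (cf. \cite{Orszag,Leith,Lesieur}), which retains every triad of wavenumbers with its Navier--Stokes coupling coefficient.

For an isotropic energy spectrum $E(t,k)\ge0$, $k>0$, the closure reads
\begin{equation}\label{eq}
\partial_tE+(2\nu k^2+\gamma)E=T[E]+F,\qquad E(0,k)=E_0(k),
\end{equation}
with the transfer operator
\begin{equation}\label{T}
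T[E](k)=\iint\theta_{k,p,q}\big[b(k,p;q)E(p)-b(p,k;q)E(k)\big]E(q)\,dp\,dq .
\end{equation}
Integrals over triads are always restricted to those $k,p,q$ that are the sides of a triangle. If $\alpha_k,\alpha_p,\alpha_q$ are the opposite angles, then
$$b(k,p;q)=\frac{k^2}{q}\big(\cos\alpha_k\cos\alpha_p+\cos^3\alpha_q\big).$$
The relaxation time $\theta$ is that of Orszag, with the eddy damping of \cite{Pouquet}:
\begin{equation}\label{theta}
\theta_{k,p,q}=\frac1{\mu_k+\mu_p+\mu_q},\qquad \mu_k=\nu k^2+\lambda\sqrt{Z(k)},\qquad Z(k)=\int_0^kp^2E(p)\,dp .
\end{equation}
Here $\lambda>0$ is a constant of the model. The source $F(k)\ge0$ is bounded, is supported in $[k_f,2k_f]$, and injects energy at the rate $\eps=\int F\,dk$. The linear drag $\gamma\ge0$ will be either zero or small.

For closures of this type, the exponent $5/3$ is obtained by inserting a power law in the transfer operator. Computations show that the inviscid enstrophy blows up, that energy is then dissipated at a rate independent of $\nu$, and that a Kolmogorov range forms (cf. \cite{AL,Lesieur,BCG}). To our knowledge, none of these statements has been proved for \eqref{eq}--\eqref{theta}.

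The closest rigorous results concern simpler models. When $\theta$ is a constant, one obtains the Markovian random coupling model \cite{FLB}. Its inviscid enstrophy satisfies a closed equation and blows up (cf. \cite{Lesieur}), but its inertial spectrum is $k^{-2}$. The Burgers version of that model is analyzed in \cite{FP,BPFS}. Anomalous dissipation and the $5/3$ law are known for cascade models in which only neighboring scales interact \cite{CF,CFS}. For the four-wave kinetic equation, the stability of a Kolmogorov--Zakharov spectrum is studied in \cite{CDG,Wang}. For coagulation equations with a source, where the flux has a sign, averaged two-sided bounds on steady states are proved in \cite{FLNV}. In \eqref{eq}, by contrast, all scales interact, the coefficient $b$ changes sign, energy moves in both directions, and the kernel depends on the solution.

Our starting point is the work of Gamba, Smith and Tran \cite{GST} on near-resonant internal waves. In their equation the frequency resonance is replaced by the Lorentzian $\Gamma/(\zeta^2+\Gamma^2)$, whose width $\Gamma$ is proportional to the mass of the solution. They bound the Lorentzian by $1/\Gamma$ and cancel this mass against the one that appears in the loss term. This gives a lower bound on $\Gamma$, which in turn bounds the gain term. The time $\theta$ in \eqref{theta} is the same Lorentzian at $\zeta=0$, with $\Gamma=\mu_k+\mu_p+\mu_q$. We apply their scheme separately at each scale, so that no constant depends on $\nu$. To this end we write
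\begin{equation}\label{gainloss}
T[E](k)=\iint_{q<p}\theta\,B(k;p,q)E(p)E(q)\,dp\,dq-\vartheta[E](k)\,E(k),
\end{equation}
where $B(k;p,q)=b(k,p;q)+b(k,q;p)$ and the collision frequency is
$$\vartheta[E](p)=\int_0^\infty d(p,q)E(q)\,dq,\qquad d(p,q)=\int\theta_{k,p,q}\,b(k,p;q)\,dk .$$

We use the notation
$$\cE(k)=\int_0^kE,\qquad \tau(k)=\int_k^\infty E,\qquad N(k)=\int_0^kpE(p)\,dp,\qquad \Pi(k)=-\int_0^kT[E].$$
Thus $\Pi$ is the energy flux, $\cE_\infty=\cE(\infty)$ is the energy, and $Z_\infty=Z(\infty)$ is the enstrophy. For $\nu\ge0$, a \emph{solution} on $[0,t_0]$ is a nonnegative $E\in W^{1,1}(0,t_0;L^1(0,\infty))$ that satisfies \eqref{eq} almost everywhere, with $\nu Z_\infty+\sqrt{Z_\infty}\in L^1(0,t_0)$. A \emph{steady state} is a time-independent solution with $kE\in L^\infty$.

The first theorem concerns the dissipation.

\begin{theorem}\label{Th1}
Let $0\le E_0\in L^1(0,\infty)$. For every $\nu>0$, equation \eqref{eq} has a global solution. Moreover, the following holds with a constant $C$ that depends only on $\lambda$.
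\begin{itemize}
\item[(i)] Let $F=0$, $\gamma=0$ and $M_0=\int E_0>0$. There is a function $\omega$, depending only on $E_0$ and $\lambda$ and tending to $0$ as $t\to\infty$, such that $\cE_\infty(t)\le\omega(t)$ for every $\nu>0$ and every global solution. If $\int_0^{\kappa_*}E_0=M_0/8$ and $t_*=C/(\kappa_*\sqrt{M_0})$, then
$$2\nu\int_0^{t_*}Z_\infty(t)\,dt\ge\frac{M_0}2\qquad\text{for all }\nu>0.$$
For $\nu=0$ there is no solution on $[0,t_*]$.
\item[(ii)] Let $\eps>0$, $\nu>0$ and $0<\gamma\le\gamma_f:=\eps^{1/3}k_f^{2/3}$. Every global solution satisfies
\begin{equation}\label{zeroth}
\begin{aligned}
\limsup_{t\to\infty}\gamma\,\cE_\infty(t)&\le C\eps\,(\gamma/\gamma_f)^{1/7},\\
\liminf_{t\to\infty}\frac1t\int_0^t2\nu Z_\infty(s)\,ds&\ge\eps\big(1-C(\gamma/\gamma_f)^{1/7}\big).
\end{aligned}
\end{equation}
\end{itemize}
\end{theorem}

The second theorem is the five-thirds law.

\begin{theorem}\label{Th2}
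There are constants $c,C>0$, depending only on $\lambda$, with the following property. Let $\eps>0$, $\nu>0$ and $0<\gamma\le c\gamma_f$. Then \eqref{eq} has a steady state, and every steady state satisfies
\begin{equation}\label{K41}
c\,\eps^{2/3}k^{-5/3}\le E(k)\le C\,\eps^{2/3}k^{-5/3}\qquad\text{for a.e. }k\in[Ck_f,\,ck_\eta].
\end{equation}
\end{theorem}

\begin{remark}
The upper end of the range has the right order, because $\tau(k)\le\eps/(2\nu k^2)$ excludes the lower bound for $k\gg k_\eta$. The drag keeps the energy finite near $k=0$. It may be arbitrarily small, and the constants do not depend on it. We do not prove uniqueness or identify a Kolmogorov constant; the estimates hold for all solutions. Computations often include a transient factor $1-e^{-\Gamma t}$ in $\theta$. It plays no role for steady states and is not considered here.
\end{remark}

The scheme of \cite{GST} bounds the transfer from above. Both theorems also require a lower bound for the flux, which has no sign in general. We obtain it at the wavenumbers where the cumulative energy touches a concave profile from below. Set
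$$\ell(k)=\int_1^kp^{-8/5}\,dp=\tfrac53\big(1-k^{-3/5}\big).$$

\begin{theorem}\label{Th3}
Let $\nu\ge0$, and let $E\ge0$ have finite energy and enstrophy. Suppose that, for some $a,\kappa>0$,
\begin{equation}\label{contact}
\cE(k)-\cE(\kappa)\le a\,\ell(k/\kappa)\qquad\text{for all }k\ge\kappa/100 .
\end{equation}
Then $\Pi(\kappa)>0$ and $\Pi(\kappa)+2\nu Z(\kappa)\ge c_0\,a^{3/2}\kappa$, where $c_0>0$ depends only on $\lambda$.
\end{theorem}

Barrier arguments for collision operators are familiar from the Boltzmann equation \cite{GPV09,Silvestre}, where they are applied to the density. Here they are applied first to its primitive.

The paper is organized as follows. Section \ref{S2} contains the estimates on the kernel, the collision frequency and the transfer operator. Solutions and steady states are constructed in Section \ref{S3}. Theorems \ref{Th1} and \ref{Th2} are proved in Sections \ref{S4} and \ref{S5}. Theorem \ref{Th3}, which relies only on Lemmas \ref{Lkernel} and \ref{Lfreq}, is proved in Section \ref{S6}.

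Unless stated otherwise, $c$ and $C$ stand for positive constants that depend only on $\lambda$. We always write $K=k^2$, $P=p^2$, $Q=q^2$.

\section{A priori estimates}\label{S2}
\subsection{Preliminaries}
For $a,\kappa>0$, the function $(\kappa/a)E(t/(\sqrt a\kappa),\kappa k)$ solves \eqref{eq} with the same $\lambda$ and with
\begin{equation}\label{scaling}
(\nu,\gamma,\eps,k_f)\quad\text{replaced by}\quad\Big(\frac{\nu\kappa}{\sqrt a},\ \frac\gamma{\sqrt a\kappa},\ \frac\eps{a^{3/2}\kappa},\ \frac{k_f}\kappa\Big).
\end{equation}
Since $\mu_k$ is nondecreasing, $\theta$ is nonincreasing in each variable. If $Z(k)=0$, then $E=0$ a.e. on $(0,k)$, and we use the convention $0\cdot\infty=0$.

Sixteen times the squared area of the triangle is the symmetric function
$$S=4PQ-(P+Q-K)^2=\big(K-(p-q)^2\big)\big((p+q)^2-K\big).$$
We put $w=S/(8kpq)$ and $m=\max(p,q)$.

\begin{lemma}\label{Lkernel}
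There holds
\begin{equation}\label{b}
\begin{aligned}
b(k,p;q)&=\frac w{PQ}\big[KP+(K-Q)(P-Q)\big],\\
B(k;p,q)&=\frac w{PQ}\big[K(P+Q)+(P-Q)^2\big]\ge0 .
\end{aligned}
\end{equation}
In particular $Pb(k,p;q)=Kb(p,k;q)$, and $b(k,p;q)\ge0$ if $q\le\min(k,p)$. Moreover,
\begin{equation}\label{bbound}
|b(k,p;q)|\le\frac{3m^2}q,\qquad\int\theta\,|b(k,p;q)|\,dk\le\frac{6pm}{\mu_m}.
\end{equation}
If $\cE_\infty<\infty$, and $\nu>0$ or $Z_\infty<\infty$, then for bounded $\varphi$
\begin{equation}\label{weak}
\int\varphi\,T[E]\,dk=\iiint\theta\,b(k,p;q)\big[\varphi(k)-\varphi(p)\big]E(p)E(q)\,dk\,dp\,dq .
\end{equation}
This identity remains true if $q$ is restricted to a fixed set on both sides.
\end{lemma}
\begin{proof}
Since $\cos\alpha_k\cos\alpha_p=\sin\alpha_k\sin\alpha_p-\cos\alpha_q$, the law of sines gives
$$b(k,p;q)=\frac{\sin^2\alpha_k}{q}\,\big(kp-Q\cos\alpha_q\big).$$
Inserting $\sin^2\alpha_k=S/(4PQ)$ and $2kp\cos\alpha_q=K+P-Q$, we get \eqref{b}. The first bound in \eqref{bbound} follows from $k\le2m$. The second follows because $\theta\le1/\mu_m$ and $k$ ranges over an interval of length $2\min(p,q)$. Using $\int_0^rp^2E\,Z^{-1/2}dp=2\sqrt{Z(r)}$, we deduce
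$$\iiint\theta\,|b(k,p;q)|E(p)E(q)\le\min\Big(\frac{6\cE_\infty^2}\nu,\ \frac{24}\lambda\cE_\infty\sqrt{Z_\infty}\Big).$$
We may therefore exchange $k$ and $p$ in the second term of \eqref{T}, which gives \eqref{weak}.
\end{proof}

In particular $\int T[E]=0$. For a.e. $t$ and all $\kappa$, a solution satisfies
\begin{equation}\label{balance}
\partial_t\cE(\kappa)=\int_0^\kappa F-\Pi(\kappa)-2\nu Z(\kappa)-\gamma\cE(\kappa),\qquad
\frac{d\cE_\infty}{dt}=\eps-2\nu Z_\infty-\gamma\cE_\infty .
\end{equation}

\subsection{Lower bound of the collision frequency}
Although $b$ changes sign, the monotonicity of $\theta$ makes $d$ nonnegative. We shall need a quantitative form of this fact. For $q<p$, define
\begin{equation}\label{D}
D(p,q)=\frac1{PQ}\int\theta\,w\,W\,dk,\qquad W=KQ\,\one_{k>p}+(P-K)(P-Q).
\end{equation}

\begin{lemma}\label{Lfreq}
Let $q<p$ and $\mu_p>0$. Then
\begin{equation}\label{dlower}
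d(p,q)\ge cP/\mu_p,\qquad d(q,p)\ge D(p,q)\ge0 .
\end{equation}
If $q\le3p/5$ or $\mu_{p+q}\le4\mu_p$, then
\begin{equation}\label{Dlower}
D(p,q)\ge0.048\,Q/\mu_p .
\end{equation}
\end{lemma}
\begin{proof}
By homogeneity we take $p=1$. Write $K=1+Q+2q\zeta$ with $|\zeta|\le1$, and let $\sigma$ be the probability measure $\frac34(1-\zeta^2)d\zeta$. Then
$$w\,dk=\frac{S\,dK}{16qK}=\frac{2Q}3\,\frac{d\sigma}K,\qquad\sigma(K>1)=\frac12+\frac{3q}8-\frac{q^3}{32},\qquad\int\zeta^2d\sigma=\frac15 .$$

\noindent{\bf Step 1: Estimating $d(p,q)$.} We have $b(k,1;q)=wG/Q$ with $G=(2-Q)K-Q(1-Q)$. For $k<1$, $\theta$ lies between $\theta_0/2$ and $\theta_0=1/(\mu_1+\mu_q)$.

If $q\le1/2$, then $k\ge q$ and $G\ge K$. Hence $d(1,q)\ge\frac13\theta_0\,\sigma(K<1)\ge\theta_0/12$.

If $q>1/2$, then $G\ge K-\frac14$ and $S\le4KQ$. The negative part of $G$ thus satisfies $\int SG_-\,dK/K\le Q/8$. For $\frac34<K<1$ we have $G/K\ge\frac23$ and $S\ge4Q-(Q+\frac14)^2\ge2Q$, so this interval contributes at least $Q/3$ to $\int SG\,dK/K$. Therefore
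$$d(1,q)\ge\frac{\theta_0}{16qQ}\Big(\frac Q6-\frac Q8\Big)\ge\frac c{\mu_1}.$$

\noindent{\bf Step 2: Two integrals of $W$.} Let $\Phi(k)=Q^{-2}\int_{1-q}^kwW$. By the symmetry of $\sigma$,
$$\int\frac{d\sigma}K=\int\frac{(1+Q)\,d\sigma}{(1+Q)^2-4Q\zeta^2}\ge\frac1{1+Q}+\frac{4Q}{5(1+Q)^3}.$$
It follows that
$$\Phi(1+q)\ge\frac23\Big(\beta-\frac12+\frac{3q}8-\frac{q^3}{32}\Big),\qquad\beta:=\frac{2Q}{1+Q}+\frac{4(1-Q)}{5(1+Q)^3}.$$
Direct expansion gives
\begin{align*}
(1+Q)^3(\beta-\tfrac23)&=\tfrac2{15}-0.8Q+2Q^2+\tfrac43Q^3>0,\\
(1+Q)^3(\beta-0.8)&=-1.2Q+1.6Q^2+1.2Q^3\ge-1.2Q,\\
(1+Q)^3(\beta-0.72)&=0.08-0.96Q+1.84Q^2+1.28Q^3>0\quad\text{for }Q\ge0.36 .
\end{align*}
The first line for $q\ge\frac14$, and the second for $q\le\frac14$, show that $\beta+q/3\ge\frac34$. The function $3q/8-q^3/32$ is at least $q/3$ on $[0,1]$, and at least $0.218$ on $[\frac35,1]$. Consequently,
\begin{equation}\label{Phi1}
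\Phi(1+q)\ge\tfrac16\quad\text{for all }q,\qquad\Phi(1+q)\ge0.29\quad\text{for }q\ge\tfrac35 .
\end{equation}
Next let $\xi=K-(1-q)^2$ and $\xi_1=q(2-q)$, so that $S=\xi(4q-\xi)$ and $1-K=\xi_1-\xi$. The function $(4q-\xi)/K=(1+q)^2/K-1$ is convex. Jensen's inequality with the weight $\xi(\xi_1-\xi)$ yields
$$\Phi(1)=\frac{1-Q}{16q^5}\int_0^{\xi_1}\xi(\xi_1-\xi)\frac{4q-\xi}K\,d\xi\ge\frac{(1-q^2)(2-q)^3(6+q)}{192\,q\,(1-q+q^2/2)}.$$
The numerator decreases in $q$, the denominator increases, and the quotient exceeds $0.17$ at $q=\frac35$. Hence
\begin{equation}\label{Phi2}
\Phi(1)\ge\tfrac16\quad\text{for }q\le\tfrac35 .
\end{equation}

\noindent{\bf Step 3: Estimating $D$.} The inequality $d(q,p)\ge D(p,q)$ is immediate from \eqref{b}. The function $W$ is nonnegative for $k<1$. For $k>1$ it is affine in $K$ and starts from a positive value. So $\Phi$ first increases and then possibly decreases. By \eqref{Phi1} it is nonnegative, and it is at least $\min\{\Phi(1),\Phi(1+q)\}$ on $[1,1+q]$. As $\theta$ is nonincreasing in $k$, an integration by parts gives
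$$\frac DQ=\int\theta\,d\Phi\ge\max\Big(\theta_{1+q,1,q}\,\Phi(1+q),\ \ \theta_{1,1,q}\min\{\Phi(1),\Phi(1+q)\}\Big)\ge0 .$$
If $q\le\frac35$, the second entry is at least $1/(18\mu_1)$, by \eqref{Phi1} and \eqref{Phi2}. If $q>\frac35$ and $\mu_{1+q}\le4\mu_1$, the first entry is at least $0.29/(6\mu_1)$. Both numbers exceed $0.048/\mu_1$.
\end{proof}

\subsection{Estimate of the transfer operator}
In the next lemma the broadening is cancelled against a moment of $E$, as in \cite{GST}. Let $\varphi_\kappa$ be the continuous function equal to $1$ on $[0,\kappa]$, affine on $[\kappa,2\kappa]$, and zero beyond.

\begin{lemma}\label{Ltransfer}
Let $E\ge0$ have finite energy and enstrophy, and let $L\ge4$. Then $\int\varphi_\kappa T[E]=I_1+I_2-I_3$, where
\begin{gather*}
|I_1|\le\frac C\kappa N(2L\kappa)\sqrt{Z(2L\kappa)},\qquad|I_2|\le C\kappa\,\tau(L\kappa/2)^{3/2},\\
0\le I_3\le CN(2\kappa)\int_{L\kappa}^\infty\frac{\sqrt{Z(q)}}{q^2}\,dq .
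\end{gather*}
In particular, for a constant $C_1$ that depends only on $\lambda$,
\begin{equation}\label{back}
\int\varphi_\kappa T[E]\,dk\le C_1\kappa\,\cE_\infty^{3/2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $I_1$ be the contribution of $q\le L\kappa$, written in the form \eqref{weak}. The difference $|\varphi_\kappa(k)-\varphi_\kappa(p)|$ is at most $q/\kappa$, and vanishes unless $p\le2L\kappa$. By \eqref{bbound},
$$|I_1|\le\frac6{\lambda\kappa}\iint_{p,q\le2L\kappa}\frac{m^2\min(p,q)}{\sqrt{Z(m)}}E(p)E(q)\le\frac{24}{\lambda\kappa}N(2L\kappa)\sqrt{Z(2L\kappa)} .$$
Let $I_2$ and $-I_3$ be the contributions of $q>L\kappa$ to the two terms of \eqref{T}. In $I_2$ we have $k<2\kappa\le q/2$. Thus $p,q\ge\max(m,L\kappa)/2$ and $|b|\le6m$. For fixed $m$, the integral of $E$ in the smaller variable is at most
$$\min\big(\tau(L\kappa/2),\,4Z(m)/m^2\big)\le\frac2m\sqrt{\tau(L\kappa/2)\,Z(m)} .$$
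Since $\theta\le1/(\lambda\sqrt{Z(m)})$, the bound on $I_2$ follows. Finally, $I_3\ge0$ by \eqref{dlower}, and for $p\le r$
\begin{equation}\label{UV}
\int_r^\infty d(p,q)E(q)\,dq\le\frac{12p}\lambda\int_r^\infty\frac{d\sqrt{Z(q)}}q\le\frac{12p}\lambda\int_r^\infty\frac{\sqrt{Z(q)}}{q^2}\,dq .
\end{equation}
This gives the upper bound on $I_3$. Inequality \eqref{back} follows by taking $L=4$ and dropping $I_3$.
\end{proof}

\subsection{Barriers for the cumulative energy}
Theorem \ref{Th3} will be used in the following form.

\begin{lemma}\label{Lbarrier}
Let $\psi\in C^1[\kappa_0,\infty)$ decrease to $0$, with $k^{8/5}|\psi'|$ nonincreasing and $k^2\psi\to\infty$. Let $E\ge0$ have finite energy and enstrophy. Then $\cE+\psi$ attains its maximum $V$ on $[\kappa_0,\infty)$, and $V>\cE_\infty$. If
\begin{equation}\label{interior}
V>\cE(100\kappa_0)+\psi(\kappa_0),
\end{equation}
then every maximum point $\kappa$ satisfies $\kappa>100\kappa_0$ and
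$$\Pi(\kappa)+2\nu Z(\kappa)\ge c_0\big(\kappa^{5/3}|\psi'(\kappa)|\big)^{3/2}.$$
\end{lemma}
\begin{proof}
For large $k$ we have $\tau(k)\le Z_\infty/k^2<\psi(k)$. So $\cE+\psi$ approaches its limit $\cE_\infty$ from above, which proves the first assertion. Condition \eqref{interior} forces $\kappa>100\kappa_0$. For $k\ge\kappa/100$, the monotonicity of $k^{8/5}|\psi'|$ gives
$$\cE(k)-\cE(\kappa)\le\psi(\kappa)-\psi(k)\le\kappa|\psi'(\kappa)|\,\ell(k/\kappa).$$
We apply Theorem \ref{Th3} with $a=\kappa|\psi'(\kappa)|$.
\end{proof}

\section{Existence of solutions and of steady states}\label{S3}
Both constructions use invariant convex sets, in the spirit of \cite{GST,GPV04}. In this section only, the constants may depend on all the data.

\begin{proposition}\label{Pexist}
If $\nu>0$ and $0\le E_0\in L^1$, then \eqref{eq} has a global solution.
\end{proposition}
\begin{proof}
It is enough to solve on $[0,1]$ and iterate. Put $M=\|E_0\|_{L^1}+\eps$ and $C_*=\eps+(\gamma+2\nu)M+12M^2/\nu$. Let $\mathcal Z$ be the set of functions $Z(t,k)$ that are nondecreasing in $k$ and satisfy
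$$0\le Z\le Mk^2,\qquad|Z(t,k)-Z(s,k)|\le C_*k^2(1+k^2)|t-s| .$$
By the theorems of Helly and Ascoli, $\mathcal Z$ is a compact convex subset of $L^1(e^{-k}dk\,dt)$.

Given $Z\in\mathcal Z$, define $\theta$ by the first two formulas in \eqref{theta}. With $\theta$ frozen in this way, $T$ is a bounded quadratic operator on $L^1$, by \eqref{bbound} and $\mu_m\ge\nu m^2$. By \eqref{gainloss}, $T[E]+\Lambda E\ge0$ when $E\ge0$, $\|E\|_{L^1}\le2M$ and $\Lambda=12M/\nu$. Picard iteration in Duhamel's formula for $e^{-(2\nu k^2+\gamma+\Lambda)t}$ therefore gives a unique local solution, which is nonnegative. Integrating in $k$ gives the energy identity in \eqref{balance}. Hence the solution exists on $[0,1]$, with $\cE_\infty\le M$ and $Z_\infty\in L^1(0,1)$. Its cumulative enstrophy $\widetilde Z$ belongs to $\mathcal Z$.

If $Z_n\to Z$ a.e., then $\theta_n\to\theta$ a.e., and the solutions converge in $C([0,1];L^1)$ by dominated convergence and Gronwall's lemma. So $Z\mapsto\widetilde Z$ is continuous, and Schauder's theorem provides a fixed point.
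\end{proof}

\begin{proposition}\label{Psteady}
If $\eps,\nu,\gamma>0$, then \eqref{eq} has a steady state.
\end{proposition}
\begin{proof}
Let $M=\eps/\gamma$ and $\Lambda=6M/\nu$. Define
\begin{gather*}
\mathcal F[E]=\frac{F+T[E]+\Lambda E}{\Lambda+\gamma+2\nu k^2},\\
\mathcal S=\big\{E\ge0:\ \cE_\infty\le M,\ \ 2\nu Z_\infty\le(\Lambda+\gamma)M,\ \ kE\le A\big\}.
\end{gather*}

\noindent{\bf Step 1: Invariance.} Let $E\in\mathcal S$. Since $\vartheta[E]\le\Lambda$, we have $\mathcal F[E]\ge0$. The two integral constraints follow from
$$\int(\Lambda+\gamma+2\nu k^2)\mathcal F[E]=\eps+\Lambda\cE_\infty\le(\Lambda+\gamma)M .$$
Choose $0<\delta\le\frac12$ with $\Lambda(1-\delta)^{-3}\le\Lambda+\gamma/2$. For $q<\delta k$ we have $b(p,k;q)\ge0$ and
$$k\big[b(k,p;q)E(p)-b(p,k;q)E(k)\big]\le b(p,k;q)\big[(1-\delta)^{-3}A-kE(k)\big].$$
For $q\ge\delta k$ we drop the second term of \eqref{T}, by \eqref{dlower}, and use $\theta|b|\le3/(\nu\delta k)$ in the first. Altogether,
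$$k\big(T[E]+\Lambda E\big)\le(\Lambda+\gamma/2)A+\frac{3M^2}{\nu\delta}.$$
Since $kF$ is bounded, $\mathcal F$ maps $\mathcal S$ into itself if $A$ is large.

\noindent{\bf Step 2: Continuity.} Give $\mathcal S$ the weak-$*$ topology of $kE\in L^\infty$, for which it is compact, convex and metrizable. It suffices to show that $E\mapsto\int\varphi T[E]$ is continuous for $\varphi\in C_c^1(0,\infty)$. By \eqref{weak} and \eqref{bbound}, this functional equals $\iint\Psi_E(p,q)E(p)E(q)$, with $|\Psi_E|\le C\min(1,p,q)$ uniformly on $\mathcal S$.

If $E_n\to E$, then $Z_n\to Z$ locally uniformly. Hence $\Psi_{E_n}\to\Psi_E$ uniformly on each square $[r^{-1},r]^2$, where $E_n\otimes E_n\to E\otimes E$ weakly-$*$. The complement of the square contributes $O(1/r)$ uniformly in $n$, by the bounds on $\Psi$, $\cE_\infty$ and $Z_\infty$. The Schauder--Tychonoff theorem now gives a fixed point of $\mathcal F$, which is a steady state.
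\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{S4}
Existence is Proposition \ref{Pexist}. For the estimates we follow a quantity
$$V(t)=\sup_k\big(\cE(t,k)+\psi(t,k)\big),$$
where $\psi$ is Lipschitz in $t$, uniformly in $k$. Such a $V$ is absolutely continuous. At almost every time, $V$ is differentiable, $E$ is differentiable in $L^1$, and $Z_\infty<\infty$. If $\kappa$ is a maximum point at such a time $t$, then $V(s)-\cE(s,\kappa)-\psi(s,\kappa)$ has a minimum at $s=t$. Therefore
\begin{equation}\label{envelope}
V'(t)=\partial_t\cE(t,\kappa)+\partial_t\psi(t,\kappa)
\end{equation}
whenever the last derivative exists.

\subsection{Decaying solutions}
Let $F=0$, $\gamma=0$ and $\nu\ge0$. We claim that
\begin{equation}\label{halving}
\cE_\infty(t_1)\le M,\quad\cE(t_1,\kappa_1)\le\frac M8\qquad\Longrightarrow\qquad\cE_\infty\Big(t_1+\frac C{\kappa_1\sqrt M}\Big)\le\frac M2,
\end{equation}
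provided that the solution exists up to that time. By \eqref{scaling} we may assume $t_1=0$ and $M=\kappa_1=1$. Let $\delta=\min\{1/200,1/(800C_1)\}$, and set
$$\kappa_0(t)=\frac\delta{1+t},\qquad\psi(t,k)=\frac14\min\Big\{1,\Big(\frac{\kappa_0(t)}k\Big)^{2/3}\Big\}.$$
The supremum over $k>0$ equals the supremum over $k\ge\kappa_0(t)$. Since the energy is nonincreasing, \eqref{back} gives
$$\cE(t,100\kappa_0(t))\le\cE(0,200\kappa_0(t))+100C_1\kappa_0(t)\,t\le\frac14 .$$
As long as $\cE_\infty(t)>\frac12$, condition \eqref{interior} therefore holds. We have $\partial_t\psi\le0$ and $k^{5/3}|\partial_k\psi|=\kappa_0^{2/3}/6$ for $k>\kappa_0$. Lemma \ref{Lbarrier}, \eqref{balance} and \eqref{envelope} then give $V'\le-c\kappa_0(t)$. Thus
$$\tfrac12<V(t)\le\tfrac54-c\delta\log(1+t),$$
which bounds $t$ and proves \eqref{halving}.

Taking $t_1=0$, $M=M_0$ and $\kappa_1=\kappa_*$, we obtain $\cE_\infty(t_*)\le M_0/2$. By \eqref{balance}, this is the asserted bound on the dissipation when $\nu>0$, and it is a contradiction when $\nu=0$.

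To construct $\omega$, let $M_n=2^{-n}M_0$ and $s_0=0$. Given $s_n$, choose $r_n>0$ so small that
$$\cE(0,2r_n)+C_1r_nM_0^{3/2}s_n\le M_n/8,$$
and put $s_{n+1}=s_n+C/(r_n\sqrt{M_n})$. These numbers depend only on $E_0$ and $\lambda$. By \eqref{back}, $\cE(s_n,r_n)\le M_n/8$. Induction with \eqref{halving} gives $\cE_\infty(t)\le M_n$ for $t\ge s_n$. This proves (i).

\subsection{Forced solutions}
By \eqref{scaling} we take $\eps=k_f=1$, so that $\gamma\le1$. Let $M=\limsup_{t\to\infty}\cE_\infty(t)$. It is finite by \eqref{balance}, and we may assume that it is positive. For $\kappa\le\frac12$, \eqref{back} implies
$$\frac d{dt}\int\varphi_\kappa E\le C_1\kappa\,\cE_\infty^{3/2}-\gamma\int\varphi_\kappa E .$$
If we define $\kappa_0$ by $100\kappa_0=\min\{\frac12,\gamma/(4C_1\sqrt M)\}$, it follows that
$$\limsup_{t\to\infty}\cE(t,100\kappa_0)\le M/4 .$$
Let $c_0A^{3/2}=2$, and take the supremum over $k\ge\kappa_0$ with
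$$\psi(k)=A\int_k^\infty\min\big(p^{-8/5},p^{-5/3}\big)\,dp .$$
At almost every time at which \eqref{interior} holds, Lemma \ref{Lbarrier} gives
$$V'\le\one_{\kappa>1}-2\min(1,\kappa^{1/10})\le-\kappa_0^{1/10}.$$
Consequently $M\le\limsup V\le M/4+\psi(\kappa_0)$, so that
$$M\le C\kappa_0^{-3/5}\le C\big(1+M^{3/10}\gamma^{-3/5}\big).$$
Hence $M\le C\gamma^{-6/7}$, which is the first inequality in \eqref{zeroth}. The second follows by averaging the energy identity in time. Theorem \ref{Th1} is proved.

\section{Proof of Theorem \ref{Th2}}\label{S5}
Existence is Proposition \ref{Psteady}. Let $E$ be any steady state, and normalize $\eps=1$. By \eqref{zeroth}, we may assume that $\gamma\cE_\infty\le\frac12$. We first determine the size of the broadening, and then use it to estimate $E$ pointwise.

\subsection{Two-sided bounds on the broadening}
\begin{proposition}\label{Paverage}
For all $k>0$,
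\begin{equation}\label{upper}
\tau(k)\le Ck^{-2/3},\qquad N(k)\le Ck^{1/3},\qquad Z(k)\le Ck^{4/3}.
\end{equation}
Moreover, there is $c_1>0$, depending only on $\lambda$, such that
\begin{equation}\label{lower}
Z(k)\ge c_1k^{4/3}\qquad\text{for }Ck_f\le k\le ck_\eta .
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{balance}, $\Pi+2\nu Z\le1$ at every wavenumber. Apply Lemma \ref{Lbarrier} to $\psi=Ak^{-2/3}$, where $c_0(2A/3)^{3/2}=2$. Condition \eqref{interior} must fail for every $\kappa_0$, so $\tau(100\kappa_0)\le A\kappa_0^{-2/3}$. The other bounds in \eqref{upper} follow from $N(k)\le\int_0^k\tau$ and $Z(k)\le2\int_0^kp\,\tau(p)\,dp$.

For $\kappa\ge2k_f$, testing the equation with $\varphi_\kappa$ gives
$$1\le\Big|\int\varphi_\kappa T[E]\Big|+\gamma\cE_\infty+2\nu Z(2\kappa).$$
By Lemma \ref{Ltransfer} and \eqref{upper},
$$\frac12\le CL^{1/3}\kappa^{-2/3}\sqrt{Z(2L\kappa)}+CL^{-1/3}+C(\kappa/k_\eta)^{4/3}.$$
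Fix $L$ so that the second term is at most $\frac18$. The third is at most $\frac18$ if $\kappa\le ck_\eta$. Then $Z(2L\kappa)\ge c\kappa^{4/3}$, which is \eqref{lower}.
\end{proof}

By \eqref{upper}, we can fix $L_0>2$, depending only on $\lambda$, with $c_1L_0^{4/3}\ge Z(2)+1$ for every spectrum that satisfies \eqref{upper}. Consider a wavenumber in $[Ck_f,ck_\eta]$, with $C$ large and $c$ small. Using \eqref{scaling}, move it to $1$ while keeping $\eps=1$. Then $\nu,\gamma\le1$, the source vanishes on $[\frac14,\infty)$, \eqref{upper} holds everywhere, and $Z\ge c_1k^{4/3}$ on $[\frac14,L_0]$. It remains to prove that
\begin{equation}\label{goal}
c\le E\le C\qquad\text{a.e. on }[\tfrac34,\tfrac54].
\end{equation}

Let $I=(\frac12,\frac32)$, $\chi(k)=(\frac12-|k-1|)_+$ and $u=E/k^2$. For $k\in I$ we have $c\le\mu_k\le C$. Hence $\theta\le C$ on all triads that contain $k$. By \eqref{bbound} and \eqref{dlower},
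\begin{equation}\label{dI}
d(k,q)\le C\quad\text{for }q\le2,\qquad d(k,q)\ge c\quad\text{for }q<k .
\end{equation}
The equation gives
\begin{equation}\label{TI}
0\le T[E](k)\le Cu(k)\qquad\text{for a.e. }k\in I .
\end{equation}

\subsection{Upper bound of the spectrum}
Let $H=\operatorname{ess\,sup}\chi^5u$, which is finite. For $k\in I$, write $\chi=\chi(k)$ and $\rho=\delta\chi^3$, where $\delta\le\frac18$ will be chosen later. By \eqref{upper}, $N(\rho)\le C\delta^{1/3}\chi$. The constants below do not depend on $\delta$.

The contribution of $q<\rho$ to $T[E](k)$ is
$$K\iint_{q<\rho}\theta\,b(p,k;q)\big(u(p)-u(k)\big)E(q)\,dp\,dq .$$
Here $b\ge0$ and $u(p)\le H\chi^{-5}(1+Cq/\chi)$. By \eqref{dI}, this contribution is at most
$$C\cE_\infty\big(H\chi^{-5}-u(k)\big)+C\delta^{1/3}H\chi^{-5}.$$

For $q>\rho$ and $\delta$ small, \eqref{dlower} and \eqref{dI} show that the second term of \eqref{T} contributes at most
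$$-c\,u(k)\big(Z(\tfrac12)-Z(\delta)\big)\le-c\,u(k).$$
We divide the first term into three regions and use \eqref{bbound} and \eqref{upper}.
\begin{itemize}
\item If $p<\rho$, then $|q-k|<p$, $|b|\le C$ and $E(q)\le CH\chi^{-5}$. This region gives at most $CH\chi^{-5}N(\rho)$.
\item If $p>\rho$ and $m\le4$, then $m\ge\frac14$ and $|b|\le C/\rho$. This region gives at most $C\rho^{-1}\tau(\rho)\tau(\frac14)\le C\rho^{-5/3}$.
\item If $m>4$, then $p,q>m/2$ and $|b|\le6m$. This region gives at most $C\int_4^\infty m^{1/3}E(m)\,dm\le C$.
\end{itemize}
We insert these bounds in \eqref{TI} and multiply by $\chi^5$:
$$c\,\chi^5u(k)\le C\cE_\infty\big(H-\chi^5u(k)\big)+C\delta^{1/3}H+C\delta^{-5/3}.$$
Along a sequence of points where $\chi^5u\to H$, the term with $\cE_\infty$ tends to zero. Choosing $\delta$ small, we conclude that $H\le C$.

\subsection{Lower bound of the spectrum}
Let $H_0=\operatorname{ess\,inf}_Iu/\chi$. We use \eqref{gainloss}, in which $B\ge0$.

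If $k\in I$ and $q<\frac18$, then $p>q$ and $u(p)\ge H_0(\chi(k)-q)$. We have $PB=Kb(p,k;q)+Pb(k,q;p)$. The last term is bounded, and $p$ ranges over an interval of length $2q$. Thus $\int\theta PB\,dp=Kd(k,q)+O(q)$. Since $N(\frac18)\le C$, the gain and loss terms with $q<\frac18$ together contribute at least
$$-C\cE_\infty\big(u(k)-H_0\chi(k)\big)-CH_0 .$$
By \eqref{dI}, \eqref{UV} and \eqref{upper}, the rest of the loss term is at most $Cu(k)$.

Since $Z(L_0)-Z(2)\ge1$, there is an interval $J\subset[2,L_0]$ of length at most $\frac14$ with $\int_JE\ge c$. Any $p,q\in J$ form a triangle with $k$, on which $S\ge1$, $B\ge c$ and $\theta\ge1/(3\mu_{L_0})\ge c$. So the rest of the gain term is at least $c$. By \eqref{TI},
$$c\le Cu(k)+CH_0+C\cE_\infty\big(u(k)-H_0\chi(k)\big).$$
Along a sequence of points where $u/\chi\to H_0$, we obtain $H_0\ge c$. This proves \eqref{goal} and Theorem \ref{Th2}.

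\section{Proof of Theorem \ref{Th3}}\label{S6}
By \eqref{scaling} we take $a=\kappa=1$. We shall show that
\begin{equation}\label{fluxgoal}
Z(1)\ge0.7,\qquad\Pi(1)\ge c\,Z(1)/\mu_1 .
\end{equation}
The theorem follows: if $\nu\le\lambda\sqrt{Z(1)}$, then $\Pi(1)\ge c$, and otherwise $2\nu Z(1)\ge c$. There are five parts.

\medskip\noindent{\bf Part 1: Consequences of the contact condition.}
For $0<r\le1$, define $\rho\in(0,1]$ by $\cE(r)-\cE(1)=\ell(\rho)$. Suppose that $\rho\ge\frac15$. Then \eqref{contact} gives $\rho\le r$, and $\cE(r)-\cE(k)\ge\ell(\rho)-\ell(k)$ for $k\ge\frac1{100}$. Hence
\begin{equation}\label{Zr}
Z(r)=\int_0^r2k\big(\cE(r)-\cE(k)\big)dk\ge\int_{1/100}^\rho k^2\ell'(k)\,dk\ge\tfrac57\big(1-20^{-7/5}\big)\rho^{7/5}\ge0.7\rho^{7/5}.
\end{equation}
For $r=1$ this is the first inequality in \eqref{fluxgoal}. Since $\ell(\frac83)<1$, we also have
\begin{equation}\label{Zdouble}
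Z(\tfrac83)\le Z(1)+\tfrac{64}9\le16Z(1).
\end{equation}

A nonnegative nonincreasing function on $(1,\infty)$ is a superposition of indicators of intervals $(1,s)$. Therefore \eqref{contact} implies
\begin{equation}\label{tail}
\int_1^\infty\frac{E(k)}{k^2}\,dk\le\int_1^\infty k^{-18/5}dk=\frac5{13}.
\end{equation}
We also have $\int_1^sk^{8/5}E\le s^{8/5}\ell(s)\le\int_1^sk^{8/5}dk$. The last step follows by differentiation, since $s^{3/5}\le\frac38s^{8/5}+\frac58$. By the same superposition,
\begin{equation}\label{rearr}
\int_1^\infty gE\,dk\le\int_1^\infty g\,dk\qquad\text{if }g\ge0\text{ and }k^{-8/5}g\text{ is nonincreasing.}
\end{equation}

\medskip\noindent{\bf Part 2: Decomposition of the flux.}
Take $\varphi=\one_{(1,\infty)}$ in \eqref{weak}, and sort the pairs $(p,q)$ by their position relative to $1$. In each case the integrand is $\theta wE(p)E(q)/(PQ)$ times a factor computed from \eqref{b}.
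\begin{itemize}
\item For $p,q<1$, the symmetry between $p$ and $q$ allows us to take the factor
$$\big[KP+(P-Q)_+^2\big]\one_{k>1}.$$
\item For $q<1<p$, the two orderings of the pair together give
\begin{align*}
&\big[KQ+(P-K)(P-Q)\big]\one_{k>1}-\big[KP+(K-Q)(P-Q)\big]\one_{k<1}\\
&\qquad\ge W-\big[KP+(P-Q)^2\big]\one_{k<1},
\end{align*}
with $W$ as in \eqref{D}.
\item For $p,q>1$, the symmetrized factor is $-\frac12\big[K(P+Q)+(P-Q)^2\big]\one_{k<1}$.
\end{itemize}
Each term is absolutely integrable, since its kernel is dominated by a multiple of $|b(k,p;q)|+|b(k,q;p)|$. In the last term of the second case we exchange the names of $k$ and $p$. This yields $\Pi(1)\ge\Pi_1+\Pi_2-\Pi_3$, where
\begin{align*}
\Pi_1&=\iiint_{p,q<1<k}\theta w\,\frac{E(q)}Q\Big[\Big(K+\frac{(P-Q)_+^2}P\Big)E(p)-\Big(P+\frac{(K-Q)^2}K\Big)E(k)\Big],\\
\Pi_2&=\iint_{q<1<p}D(p,q)E(p)E(q),\qquad\Pi_3=\frac12\iiint_{k<1<p,q}\theta\,B(k;p,q)E(p)E(q).
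\end{align*}
For $p,q<k$, the quantity $R=\max(P,Q)+(K-Q)^2/K$ lies between the two coefficients in $\Pi_1$. Indeed, $R$ is clearly at least the second one. If $p\ge q$, then $R=K+P-2Q+Q^2/K\le K+(P-Q)^2/P$. If $p<q$, then $R=K-Q+Q^2/K\le K$. Let $h=wR$, extended by zero for $k\ge p+q$. We obtain
\begin{equation}\label{Pi1}
\Pi_1\ge\int_0^1\frac{E(q)}Q\iint_{p<1<k}\theta h\,\big(E(p)-E(k)\big)\,dp\,dk\,dq .
\end{equation}

\medskip\noindent{\bf Part 3: Monotonicity of $h$.}
We claim that, for $p,q<1<k$, the function $h$ is nondecreasing in $p$ and $k^{-8/5}h$ is nonincreasing in $k$.

The factor $R$ is nondecreasing in $p$. So is $S/p$, because
$$2P\,\partial_PS=4P(K+Q-P)\ge4PQ\ge S.$$
This proves the first claim. The second is equivalent to
\begin{equation}\label{logder}
\frac{K\partial_KS}S+\frac{K\partial_KR}R\le\frac{13}{10}.
\end{equation}
Put $n=\max(P,Q)/K<1$, $z=Q/K\le n$ and $y=(P+Q-K)/K\le2n-1$. The two terms in \eqref{logder} are
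$$\frac{2y}{4n(1-n)+4ny-y^2}\qquad\text{and}\qquad\frac{1-z^2}{n+(1-z)^2}.$$

If $n\le\frac12$, the first term is nonpositive. The second is at most $(1-z^2)/(1-z+z^2)$, which is less than $1.3$ because $2.3z^2-1.3z+0.3>0$.

If $n>\frac12$, let $v=1/(4n-1)\in(0,1)$. The first term increases with $y$ when $y>0$, so it is at most its value $1-v$ at $y=2n-1$. The second is at most $\Lambda=v+0.3$ provided that
$$(\Lambda+1)z^2-2\Lambda z+\Lambda(n+1)-1\ge0 .$$
This holds for all $z$ if $n\Lambda(\Lambda+1)\ge1$. Since $n=(1+v)/(4v)$, the last condition reads
$$v^3+2.6v^2-2.01v+0.39\ge0 .$$
It is satisfied, because $2.01^2<4\cdot2.6\cdot0.39$. This proves \eqref{logder}.

\medskip\noindent{\bf Part 4: Lower bound of $\Pi_1$.}
By Part 3, we can apply \eqref{rearr} to $g=\theta h$ as a function of $k$. Thus \eqref{Pi1} remains true with $E(k)$ replaced by $1$. Fix $q<1<k$ and set $\theta_1=\theta_{k,1,q}$. We claim that
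\begin{equation}\label{interval}
\int_r^1\theta_{k,p,q}\big(E(p)-1\big)\,dp\ge c\,\theta_1(1-r)^2\qquad\text{for }0<r<1 .
\end{equation}
Since $\mu_k\ge\mu_1\ge\mu_p$, we have $1\le\theta/\theta_1\le2/(1+\mu_p/\mu_1)$. It is therefore enough to show that $X-Y\ge c(1-r)^2$, where
$$X=\cE(1)-\cE(r),\qquad Y=\int_r^1\frac{2\,dp}{1+\mu_p/\mu_1}\le2 .$$
This is clear if $X\ge\frac52$. Otherwise, write the number $\rho$ of Part 1 as $e^{-s}$, so that $X=\frac53(e^{0.6s}-1)$. Then $s\le1.6$ and $\frac15\le\rho\le r$. The inequalities $1\le x^{-1}\sinh x\le e^{x^2/6}$ give
$$se^{0.3s}\le X\le se^{0.6s},\qquad1-r\le1-e^{-s}\le se^{-s/2+s^2/24}.$$
By \eqref{Zr},
$$\frac{Z(1)}{Z(r)}\le1+\frac X{Z(r)}\le1+1.6\,se^{2s}\le1+e^{2.8s}-e^{1.2s}\le e^{2.8s}.$$
The ratio $\mu_p/\mu_1$ is a convex combination of $p^2$ and $\sqrt{Z(p)/Z(1)}$, with weights that do not depend on $p$. Since $2/(1+x)\le x^{-1/2}$ and $x^{-1/2}$ is convex,
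$$Y\le\max\Big\{\int_r^1\frac{dp}p,\ (1-r)\Big(\frac{Z(1)}{Z(r)}\Big)^{1/4}\Big\}\le se^{0.2s+s^2/24}\le Xe^{-s/30}.$$
Hence $X-Y\ge cs^2\ge c(1-r)^2$, which proves \eqref{interval}.

As a function of $p$, $h$ is nondecreasing and vanishes near $0$. Integrating \eqref{interval} against $dh(r)$, we find
$$\int_0^1\theta h\,\big(E(p)-1\big)\,dp\ge c\,\theta_1\int_0^1(1-p)\,h\,dp\ge0 .$$
We keep only the region $1-q/4<p<1<k<1+q/4$. There $\theta_1\ge1/(6\mu_1)$ by \eqref{Zdouble}. Also $S=(Q-(k-p)^2)((k+p)^2-Q)\ge Q$ and $R\ge\frac12$, so that $h\ge cq$. The inner double integral in \eqref{Pi1} is thus at least $cq^4/\mu_1$, and
\begin{equation}\label{Pi1final}
\Pi_1\ge c\,Z(1)/\mu_1 .
\end{equation}

\medskip\noindent{\bf Part 5: Comparison of $\Pi_2$ and $\Pi_3$.}
Let $U=\int_1^\infty E(p)\mu_p^{-1}dp$. If $q<1<p$ and $q>3p/5$, then $p+q<\frac83$, and \eqref{Zdouble} gives $\mu_{p+q}\le4\mu_p$. So \eqref{Dlower} holds for every pair in $\Pi_2$, and
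$$\Pi_2\ge0.048\,Z(1)\,U\ge0.0336\,U .$$

In $\Pi_3$ we have $p,q>1$ and $x:=(p-q)^2<K<1$. We use
$$S\le4pq(K-x),\qquad\frac{K-x}K\le1-x,\qquad P+Q\le pq(2+x),\qquad(p+q)^2\le pq(4+x).$$
These bounds give
\begin{align*}
\int_{k<1}B\,dk&\le\frac1{4PQ}\int_x^1(K-x)\Big(P+Q+\frac{x(p+q)^2}K\Big)dK\\
&\le\frac{(1-x)^2(1+4.5x+x^2)}{4pq}\le\frac{0.32}{pq}.
\end{align*}
For the last step, the numerator is at most $(1-x)^2(1+5x)\le1.28$ when $x\le\frac12$, and at most $(1-x)^2(1+6x)\le1$ when $x\ge\frac12$. By the Cauchy--Schwarz inequality,
$$\theta\le\frac1{\mu_p+\mu_q}\le\frac1{4pq}\Big(\frac P{\mu_p}+\frac Q{\mu_q}\Big).$$
Combining these estimates with \eqref{tail}, we arrive at
$$\Pi_3\le0.08\,U\int_1^\infty\frac{E(q)}Q\,dq\le0.031\,U\le\Pi_2 .$$
Therefore $\Pi(1)\ge\Pi_1$, and \eqref{Pi1final} gives \eqref{fluxgoal}. Theorem \ref{Th3} is proved.

\end{document}
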